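\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\MR}{{\sc MinimumRecombination}}

\title[Approximating the minimum number of recombinations]{Killing cycles along the genome: approximating the minimum number of recombinations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We show that the minimum number of single-crossover recombinations needed to derive a set of binary sequences, when each site mutates at most once, can be approximated in polynomial time within a polylogarithmic factor. This is the minimum ancestral recombination graph problem of population genetics. If $r$ is the optimum, the factor is $O(\log^2 r\log\log r)$ when the ancestral sequence is given and $O(\log^3 r\log\log r)$ when it is not. It does not depend on the number or the length of the sequences. The main step is the construction of a digraph whose minimum feedback vertex set has size between $r$ and $12r\lceil\log_2(r+1)\rceil$. With multiple crossovers and a given ancestral sequence, the problem has the same approximability as directed feedback vertex set, up to a constant factor. A reduction in the other direction shows that none of these problems has a constant factor approximation unless P${}={}$NP.
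\end{abstract}

\maketitle

\section{Introduction}
\noindent
When chromosomes recombine, their history is described by an \emph{ancestral recombination graph} (ARG) rather than by a tree \cite{GM,Gusfield}. An ARG derives a sample of binary sequences from one ancestral sequence by two kinds of events. A mutation changes one site, and each site mutates at most once. A recombination joins a prefix of one sequence to the complementary suffix of another. Since the work of Hudson and Kaplan \cite{HK} in 1985, a basic question about a sample has been how many recombinations are needed to explain it. We call this problem \MR.

The problem is NP-hard \cite{WZZ,BS}, and it has a large literature, surveyed in Gusfield's book \cite{Gusfield}. There are lower bounds \cite{HK,MG,SWG,BB}, exact methods for small samples \cite{SH,LSH}, heuristics \cite{SWG,KwARG}, and polynomial-time algorithms for samples that can be explained by galled trees \cite{GEL}. We know of no earlier polynomial-time algorithm that approximates the optimum within a polylogarithmic factor on all inputs.

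One special case is well understood. Take two rooted binary phylogenetic trees, and write down a site for each cluster of the first tree, followed by a site for each cluster of the second. The minimum number of recombinations is then the \emph{hybridization number} of the two trees \cite{BS,war}. Kelk, van Iersel, Leki\'c, Linz, Scornavacca and Stougie \cite{cyclekiller} showed that this number has a constant factor approximation if and only if Directed Feedback Vertex Set (DFVS) has one, and they gave an $O(\log r\log\log r)$-approximation. Their algorithm finds the chains common to the two trees and uses DFVS to decide which chains to break.

The general problem has two further difficulties. First, no trees are given. Each site shows a single cluster of an unknown local tree, and an optimal ARG may contain many sequences that are not in the sample. Second, the order of the sites matters. Suppose the sample has three sequences, with ones at the odd sites, at the even sites, and at all $m$ sites. Starting from the all-zero sequence, it needs at least $m-1$ recombinations, although a network with one reticulation represents all of its clusters. So an algorithm for hybridization networks does not in itself give one for ARGs.

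In this article we reduce the general problem to DFVS. Let $r$ be the optimum for a given ancestral sequence. We construct, in polynomial time, a digraph $\Gamma$ whose feedback vertex number satisfies
\[
r\ \le\ \tau(\Gamma)\ \le\ 12\,r\,\lceil\log_2(r+1)\rceil ,
\]
and we turn every feedback vertex set $F$ of $\Gamma$ into an ARG with at most $|F|$ recombinations. This gives an $O(\log^2r\log\log r)$-approximation. A vertex of $\Gamma$ proposes that, on some interval of the genome, one sequence arose from another by mutation alone. Deleting the vertex pays for one recombination at the middle of that interval. The cycles of $\Gamma$ record proposals that cannot all hold, either because a site would mutate twice or because no order in time is possible.

There are several companion results. At the price of one more logarithmic factor, the ancestral sequence need not be known. If a recombination may have any number of crossovers, a $c$-approximation for DFVS gives a $37c$-approximation. This last model is that of softwired cluster networks \cite{war,elusive}, so the equivalence of \cite{cyclekiller} extends from two binary trees to arbitrary sets of clusters. Finally, a $c$-approximation for any of these problems gives a $13c$-approximation for DFVS. By the recent hardness theorem for DFVS \cite{OpenAI}, constant factors are therefore impossible unless P${}={}$NP. We do not determine the best possible polylogarithmic factor, and we do not treat missing data or recurrent mutation.

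Several ingredients have earlier sources. Counting the sides of a generator and then calling DFVS is the strategy of \cite{cyclekiller}. Our clean sites are those removed by the usual cleaning of a sequence matrix \cite{MG,SWG}, and they correspond to the ST-sets of \cite{elusive}. Comparing taxa by the clusters that contain them is used in \cite{KS}. Ordering sites by frequency, and copying from one inferred ancestor per site, are features of the heuristic \texttt{tsinfer} \cite{tsinfer}. Sharing the pieces of a balanced decomposition at a logarithmic loss is familiar from grammar-based compression \cite{Rytter,grammar}.

The article is organized as follows. Section~\ref{sec:prelim} defines the problems and the digraph $\Gamma$. Section~\ref{sec:bound} bounds $\tau(\Gamma)$, and Section~\ref{sec:todfvs} builds an ARG from a feedback vertex set. Sections~\ref{sec:root} and~\ref{sec:multi} treat an unknown ancestral sequence and multiple crossovers. Section~\ref{sec:hard} gives the reduction from DFVS.

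\section{Preliminaries}\label{sec:prelim}

{\bf Ancestral Recombination Graphs.}
The \emph{sites} are the elements of $[m]=\{1,\dots,m\}$. We identify a binary sequence with the set of sites at which it is~1. The input is a nonempty set $X$ of sequences, called \emph{taxa}.

An \emph{ARG} is a directed acyclic graph with a single source, the \emph{root}, in which every vertex $v$ has a label $\sigma(v)\subseteq[m]$. Every other vertex is of one of two kinds.
\begin{itemize}
\item A \emph{mutation vertex} has one parent and differs from it at exactly one site. Each site $j$ has at most one mutation vertex, denoted $\mu_j$.
\item A \emph{recombination vertex} has two parents and a \emph{breakpoint} $b\in[m-1]$. It agrees with the first parent at the sites $1,\dots,b$ and with the second at the remaining sites.
\end{itemize}
The ARG \emph{generates} $X$ if every taxon is the label of a vertex. (Pendant leaves can be added if the taxa are required to label leaves. A recombination vertex whose parents coincide is superfluous, but we allow it.) Every vertex counts as its own ancestor and descendant. A vertex that differs from the root at $j$ is a descendant of $\mu_j$.

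\smallskip
\noindent{\bf Problem:} \MR\\
{\bf Instance:} A set $X$ of sequences.\\
{\bf Solution:} An ARG that generates $X$ and has root label $\emptyset$.\\
{\bf Objective:} Minimize the number of recombination vertices.
\smallskip

We write $r_0(X)$ for the optimum. Any other prescribed root label reduces to $\emptyset$ by complementing sites. We write $r(X)$ for the optimum when the root label is free.

{\bf Feedback Vertex Sets.}
A \emph{feedback vertex set} (FVS) of a digraph $D$ is a set of vertices that meets every directed cycle. DFVS asks for a smallest one, and $\tau(D)$ denotes its size. A \emph{fractional FVS} gives the vertices nonnegative weights so that every directed cycle has weight at least~1. Logarithms are to base~2, and inside $O(\cdot)$ they are taken to be at least~1.

\begin{theorem}[\cite{Seymour,ENSS}]\label{t:enss}
There is a polynomial-time algorithm that, given a digraph having a fractional FVS of total weight $\lambda$, finds an FVS of size $O(\lambda\log\lambda\log\log\lambda)$.
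\end{theorem}

{\bf Standard Intervals.}
The \emph{cluster} of a site $j$ is $C_j=\{x\in X:j\in x\}$. Sites with an empty cluster can be discarded, so we assume there are none. Two sites are \emph{compatible} if their clusters are nested or disjoint.

Going from left to right, cut $[m]$ greedily into maximal intervals of pairwise compatible sites. These are the \emph{blocks}. Let $q$ be their number, and let $d=\lceil\log q\rceil$. The \emph{standard intervals} are defined recursively. The interval $[m]$ is standard. A standard interval made of $k\ge2$ blocks is called \emph{composite}, and it splits into two standard \emph{halves} made of $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$ blocks. Two standard intervals are nested or disjoint, and each site lies in at most $d$ composite ones.

Let $G$ be an ARG and $I$ an interval. A recombination vertex with breakpoint $b$ is \emph{active} for $I$ if $b,b+1\in I$. Let $R_I$ be the number of active vertices. Obtain $G_I$ from $G$ by deleting both incoming arcs of each active vertex and, at every other recombination vertex, the incoming arc that supplies no site of $I$. Then $G_I$ is a forest with $R_I+1$ roots. Along an arc of $G_I$, a site $j\in I$ changes only if the arc enters $\mu_j$.

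\begin{lemma}\label{l:blocks}
Suppose that $G$ generates $X$, has $R$ recombination vertices, and has a vertex labelled $\emptyset$. Then $q\le R+1$, every composite interval $I$ has $R_I\ge1$, and the sum of $R_I$ over all composite intervals is at most $dR$.
\end{lemma}
\begin{proof}
If $R_I=0$, then $G_I$ is a tree. After rerooting it at a vertex labelled $\emptyset$, each site of $I$ is carried by exactly the vertices of a subtree. So the sites of $I$ are pairwise compatible. It follows that a block together with the next site always has an active vertex. These $q-1$ intervals have no breakpoint in common, and every composite interval contains one of them. Finally, each vertex is active for at most $d$ composite intervals.
\end{proof}

{\bf Clean Sites and Cores.}
Write $i\prec j$ if $|C_i|>|C_j|$, or if $|C_i|=|C_j|$ and $i<j$. Let $I$ be a standard interval. A site $j\in I$ is \emph{clean in $I$} if every $i\in I$ with $C_i\subseteq C_j$ is compatible with all sites of $I$. For such a site put
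\[
c(I,j)=\{i\in I: C_i\supseteq C_j,\ i\preceq j\}.
\]
Let $N_I$ be the set of sites of $I$ that are not clean in $I$. It is empty if $I$ is a block. The \emph{cores} on $I$ are $\emptyset$ and the sets $x\cap N_I$ with $x\in X$. The \emph{stubs} on $I$ are $\emptyset$ and the sets obtained from some $x\cap I$, $x\in X$, by deleting a possibly empty $\prec$-final segment of sites that are clean in $I$.

\begin{lemma}\label{l:clean}
Let $I'\subseteq I$ be standard intervals.
\begin{enumerate}
\item[(i)] We have $N_{I'}\subseteq N_I$. If $j$ is clean in $I$, then so is every $i\in I$ with $C_i\subseteq C_j$.
\item[(ii)] A core on $I$ that contains $j$ contains every $i\in I$ with $C_i\supseteq C_j$.
\item[(iii)] Let $x\in X$ and $i,j\in x\cap I$, with $j$ clean in $I$. If $i\prec j$, then $C_i\supseteq C_j$. If $i\succ j$, then $C_i\subseteq C_j$ and $i$ is clean in $I$. In particular, $c(I,j)=\{i\in x\cap I:i\preceq j\}$.
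\item[(iv)] The stubs on $I$ are the cores and the sets $c(I,j)$. If $u$ is a stub on $I$, then $u\cap I'$ is a stub on $I'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the definition, and (ii) follows from (i). In (iii), the clusters $C_i$ and $C_j$ both contain $x$ and the sites are compatible, so the clusters are nested. By (iii), the clean sites of $x\cap I$ come after all its other sites in the order $\prec$. Together with (i), this gives (iv).
\end{proof}

{\bf The Link Digraph.}
For each composite interval $I$ and each nonempty core $s$ on $I$, choose a core $p\subsetneq s$ on $I$ of maximum size. The triple $e=(I,p,s)$ is a \emph{link on $I$}, with \emph{tail} $p$ and \emph{head} $s$. Its \emph{flips} are the sites of $M(e)=s\setminus p$.

Suppose that distinct links $(I,p,s)$ and $(I',p',s')$ have a common flip. Their intervals are then nested, say $I'\subseteq I$. The two links \emph{conflict} unless
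\begin{equation}\label{eq:proj}
p'=p\cap N_{I'}\quad\text{and}\quad s'=s\cap N_{I'}.
\end{equation}
In particular, distinct links on the same interval conflict whenever they have a common flip.

The \emph{link digraph} $\Gamma$ has the links as its vertices. It has an arc $(e,e')$ if a flip of $e$ lies in the tail of $e'$, and it has arcs in both directions between conflicting links. It has fewer than $m|X|$ vertices and can be built in polynomial time.

\section{A bound on the feedback vertex number of the link digraph}\label{sec:bound}

In this section we prove the following theorem.

\begin{theorem}\label{t:bound}
We have $\tau(\Gamma)\le12\,d\,r_0(X)$, and $d\le\lceil\log(r_0(X)+1)\rceil$.
\end{theorem}

We work in slightly greater generality, for use in Section~\ref{sec:root}. Let $G$ be an ARG that generates $X$, and let $v_0$ be a vertex labelled $\emptyset$, not necessarily the root. Choose one \emph{taxon vertex} for each taxon, and fix a topological order of $G$. A site $i$ is \emph{older} than $j$ if $\mu_i$ precedes $\mu_j$. A vertex is \emph{late} if it does not precede $v_0$, and a site is \emph{late} if its mutation vertex comes strictly after $v_0$. If $j$ is late, the root has a 0 at $j$, so every vertex that contains $j$ is a descendant of $\mu_j$. When $v_0$ is the root, all vertices and sites are late.

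Let $I$ be a composite interval. The \emph{exits} for $I$ are $v_0$ and the parents of the active vertices. The \emph{skeleton} consists of the roots of $G_I$ and the vertices that have an exit as a descendant in $G_I$. Delete from the skeleton all arcs that leave an exit or a vertex with two or more children in the skeleton. The directed paths that remain are the \emph{sides}.

\begin{lemma}\label{l:skeleton}
There are at most $5R_I+1$ sides, and $\mu_j$ lies on the skeleton for every $j\in N_I$.
\end{lemma}
\begin{proof}
A side ends at an exit, at a branching vertex of the skeleton, or at a root with no exit below it. There are at most $2R_I+1$, $2R_I$ and $R_I$ of these, respectively.

Now let $j\in I$ with $\mu_j$ off the skeleton, and let $T$ be the subtree of $G_I$ rooted at $\mu_j$. It contains no exit. Suppose that $i\in I$ mutates in $T$. The mutation can be passed on only along arcs of $G_I$ or from an exit, so it reaches exactly the descendants of $\mu_i$ in $T$. As $v_0\notin T$, these are the vertices that contain $i$. Every other site of $I$ is constant on $T$. Hence each site of $I$ that mutates in $T$ is compatible with all of $I$, and any other site $i\in I$ with $C_i\subseteq C_j$ has $C_i=C_j$. So $j$ is clean in $I$.
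\end{proof}

The \emph{anchor} of a taxon $x$ is the nearest skeleton vertex among the ancestors of its taxon vertex in $G_I$. If this anchor is $v$, then $x\cap N_I=\sigma(v)\cap N_I$ by Lemma~\ref{l:skeleton}. We call this set the core of $v$.

Let $u,v$ be consecutive anchors on a side, with $u$ late, and suppose that their cores $p,s$ differ. We call $(p,s)$ a \emph{step} on $I$. Only late sites mutate after $u$, so $p\subsetneq s$. The \emph{flips} $s\setminus p$ of the step are the sites of $N_I$ that mutate on the path from $u$ to $v$, excluding $u$. Steps have two properties:
\begin{enumerate}
\item[(S1)] every site of $p$ is older than every flip of the step $(p,s)$;
\item[(S2)] distinct steps on $I$ have disjoint sets of flips.
\end{enumerate}
For (S1), note that a site of $p$ mutates no later than $u$, whether or not the site is late.

The core of the first late anchor on a side is called \emph{initial}. There are at most $5R_I+1$ initial cores, and the core of every late anchor is initial or is the second member of a step. A link $(I,p,s)$ is \emph{late} if $s$ is the core of a late anchor, and \emph{genuine} if $(p,s)$ is a step on $I$. Every link whose head contains a late site is late.

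\begin{lemma}\label{l:steps}
For at most $5R_I+1$ steps $(p,s)$ on $I$, the triple $(I,p,s)$ is not a link. At most $12R_I$ late links on $I$ are not genuine.
\end{lemma}
\begin{proof}
Let $(p,s)$ be such a step, and let $(I,t,s)$ be the link with head $s$. Then $t\ne p$ and $|t|\ge|p|$, so $t$ contains a flip $j$ of $(p,s)$. As $j$ is late, $t$ is the core of a late anchor.

We claim that $t$ is initial. Otherwise there is a step $(p',t)$. Let $j'$ be one of its flips, so that $j'\in t\subseteq s$. By (S2) we have $j'\in p$ and $j\in p'$. By (S1), each of $j,j'$ is then older than the other, which is absurd.

Next suppose that the same $t$ arises from a second step $(p',s')$. Then $t\subseteq s\cap s'$, and $t$ contains a flip $j'$ of the second step. Again $j'\in p$ and $j\in p'$, a contradiction. This proves the first statement.

The head of a late link that is not genuine is either initial or the second member of one of the steps just counted. So there are at most $2(5R_I+1)\le12R_I$ such links.
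\end{proof}

\begin{lemma}\label{l:genuine}
The genuine links, on all intervals together, induce an acyclic subgraph of $\Gamma$.
\end{lemma}
\begin{proof}
Let $e,e'$ be genuine. If a flip of $e$ lies in the tail of $e'$, then by (S1) the oldest flip of $e$ is older than the oldest flip of $e'$. So it suffices to show that genuine links do not conflict.

Let $(I,p,s)$ and $(I',p',s')$ be genuine links with a common flip $j$, where $I'\subseteq I$. Let $P$ be the path from $u$ to $v$ that defines the first step. Every exit for $I'$ is an exit for $I$. Also $G_I\subseteq G_{I'}$, and every additional arc of $G_{I'}$ leaves an exit for $I$.

A vertex of $P$ other than $v$ is not an exit for $I$, and its children off $P$ are the roots of subtrees of $G_I$ that contain no exit for $I$. It therefore has the same children in $G_{I'}$, and these subtrees are unchanged. Since $j\in N_{I'}$, the vertex $\mu_j\in P$ has an exit for $I'$ below it in $G_{I'}$. That exit must be a descendant of $v$. Hence $P$ lies within one side for $I'$, and a vertex of $P-v$ is an anchor for $I'$ exactly when it is an anchor for $I$. The vertex $v$ is also an anchor for $I'$, because the exit-free subtrees of $G_I$ hanging from it are unchanged.

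So $u$ and $v$ are the consecutive anchors for $I'$ on either side of the mutation of $j$, and they define the step $(p',s')$. Thus $p'=\sigma(u)\cap N_{I'}=p\cap N_{I'}$, and likewise $s'=s\cap N_{I'}$. This is \eqref{eq:proj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bound}]
Let $G$ be optimal and let $v_0$ be its root. Every link is late. By Lemma~\ref{l:genuine}, the links that are not genuine form an FVS of $\Gamma$. Now apply Lemmas~\ref{l:steps} and~\ref{l:blocks}.
\end{proof}

\section{A reduction from \MR\ to DFVS}\label{sec:todfvs}

We now prove the converse of Theorem~\ref{t:bound}, which involves no loss.

\begin{theorem}\label{t:build}
Given an FVS $F$ of $\Gamma$, one can construct in polynomial time an ARG with root label $\emptyset$ that generates $X$ and has at most $|F|$ recombination vertices.
\end{theorem}

Throughout this section, $K$ is a set of links that induces an acyclic subgraph of $\Gamma$. In particular, no two links of $K$ conflict. For each site $j$ we choose a standard interval $I_j\ni j$ and a set $a_j\subseteq I_j$. The mutation vertex $\mu_j$ will agree with $a_j$ on $I_j$.

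Call $j$ \emph{linked} if it is a flip of a link of $K$. In that case let $e_j=(J,p,s)$ be the link of $K$ with the largest interval that has $j$ as a flip, and put
\[
I_j=J,\qquad a_j=p\cup\{i\in s\setminus p:i\preceq j\}.
\]
Every flip $i$ of $e_j$ has $e_i=e_j$. Indeed, otherwise $e_i$ would have a larger interval, and by \eqref{eq:proj} it would also have $j$ as a flip.

If $j$ is not linked, let $I_j$ be the largest standard interval in which $j$ is clean, and put $a_j=c(I_j,j)$. Such an interval exists because $j$ is clean in its block.

A set $u$ is \emph{served} on a standard interval $I$ if $u=\emptyset$, or if $u=a_j\cap I$ for some $j$ with $j\in I\subseteq I_j$. It is \emph{needed} on $I$ if $u=x\cap I$ for a taxon $x$, or if $u=(a_j\setminus\{j\})\cap I$ for some $j$ with $I\subseteq I_j$. If $u$ is needed on $I$, then its intersection with either half of $I$ is needed on that half.

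\begin{lemma}\label{l:served}
Let $I$ be a standard interval.
\begin{enumerate}
\item[(i)] If $j$ is clean in $I$, then $I\subseteq I_j$ and $a_j\cap I=c(I,j)$.
\item[(ii)] The head of every link of $K$ on $I$ is served on $I$.
\item[(iii)] A set that is needed but not served on $I$ is the head of a link on $I$ that is not in $K$. In particular, $I$ is composite.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) This is immediate if $j$ is not linked. So let $e_j=(J,p,s)$. Since $j\in N_J$, we have $I\subsetneq J$. By Lemma~\ref{l:clean}(ii), $c(I,j)\subseteq s$, and hence $c(I,j)\subseteq a_j$. Conversely, let $i\in a_j\cap I$. The sites $i$ and $j$ lie in a common taxon, because both lie in $s$. If $i\succ j$, then $i\in p$ and $C_j\supseteq C_i$ by Lemma~\ref{l:clean}(iii). This forces $j\in p$, which is false. So $i\preceq j$, and $i\in c(I,j)$.

(ii) Let $(I,p',s')\in K$, let $j$ be its $\prec$-last flip, and let $e_j=(J,p,s)$. Then $I\subseteq J$, and \eqref{eq:proj} gives $a_j\cap N_I=s'$. Suppose that $a_j$ contains a site $i$ that is clean in $I$. Since $j\in N_I$, Lemma~\ref{l:clean}(iii) gives $j\prec i$ and $C_j\supseteq C_i$. Then $i\in p$, and so $j\in p$, which is false. Hence $a_j\cap I=s'$.

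(iii) We first show that a needed set is served or is a stub. The set $x\cap I$ is a stub. If $j$ is not linked, then $a_j\setminus\{j\}$ is a stub on $I_j$, so its intersection with $I$ is a stub on $I$. Let $j$ be linked, and let $u=(a_j\setminus\{j\})\cap I$. If $u$ contains a flip of $e_j$, take the $\prec$-last such flip $i$. Then $u=a_i\cap I$ is served. Otherwise $u$ is the intersection of $I$ with the tail of $e_j$, which is a stub.

By (i) and Lemma~\ref{l:clean}(iv), a stub that is not served is a nonempty core. It is therefore the head of a link on $I$, and by (ii) that link is not in $K$.
\end{proof}

Write $i\to j$ if $i\in a_j\setminus\{j\}$. This says that $i$ has to mutate before $j$.

\begin{lemma}\label{l:acyclic}
If $i\to j\to k$ and $j$ is not linked, then $i\to k$. The relation $\to$ is acyclic.
\end{lemma}
\begin{proof}
We have $i\in I_j$, $C_i\supseteq C_j$ and $i\prec j$. The intervals $I_j$ and $I_k$ both contain $j$, so they are nested.

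Suppose that $k$ is not linked. Then $C_j\supseteq C_k$ and $j\prec k$. If $I_k\subseteq I_j$, then $k$ is clean in $I_j$, and so $I_k=I_j$. Thus $I_j\subseteq I_k$ in all cases, and $i\in c(I_k,k)\setminus\{k\}$.

Suppose that $k$ is linked, with $e_k=(J,p,s)$. As $j$ is not linked, it lies in $p\subseteq N_J$. So $I_j\subseteq J$, and $i\in p$ by Lemma~\ref{l:clean}(ii). In both cases $i\to k$.

The relation has no loops, so a shortest cycle would consist of linked sites only. If $i\to j$ are linked, then either $e_i=e_j$ and $i\prec j$, or $i$ lies in the tail of $e_j$ and $(e_i,e_j)$ is an arc of $\Gamma$. A cycle cannot use only the first alternative. It would therefore give a closed walk in $\Gamma[K]$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:build}]
Let $K$ consist of the links outside $F$. Create a root labelled $\emptyset$ and a mutation vertex $\mu_j$ for every site $j$. For each set $u$ needed on a standard interval $I$, define a vertex $v(I,u)$ as follows.
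\begin{enumerate}
\item If $u=\emptyset$, it is the root.
\item If $u=a_j\cap I$ with $j\in I\subseteq I_j$, it is $\mu_j$ for one such $j$.
\item Otherwise it is a new recombination vertex. Its parents are $v(I',u\cap I')$ and $v(I'',u\cap I'')$, where $I'$ and $I''$ are the halves of $I$, and its breakpoint lies between the halves.
\end{enumerate}
The parent of $\mu_j$ is $v(I_j,a_j\setminus\{j\})$. By Lemma~\ref{l:served}(iii), the third case is well defined and occurs at most $|F|$ times.

By Lemma~\ref{l:acyclic}, we can number the sites by positive integers $\pi(j)$ so that $i\to j$ implies $\pi(i)<\pi(j)$. Give the root the key $(0,0)$, give $\mu_j$ the key $(\pi(j),0)$, and give a recombination vertex $v(I,u)$ the key $(\max_{i\in u}\pi(i),|I|)$. In the second case above we have $j\in u$. It follows that keys increase lexicographically along every arc, so the graph is acyclic.

By induction in the order of the keys, the label of $v(I,u)$ agrees with $u$ on $I$, and the label of $\mu_j$ agrees with $a_j$ on $I_j$. In particular, $v([m],x)$ has label $x$ for every taxon $x$.
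\end{proof}

Combining Theorems~\ref{t:enss}, \ref{t:bound} and~\ref{t:build} gives our main result.

\begin{corollary}\label{c:main}
Let $r=r_0(X)$. Then $r\le\tau(\Gamma)\le12r\lceil\log(r+1)\rceil$, and there is a polynomial-time $O(\log^2r\log\log r)$-approximation algorithm for \MR.
\end{corollary}

The algorithm also certifies its own quality. If $d\ge1$ and $\lambda$ is the minimum weight of a fractional FVS of $\Gamma$, then $\lambda/(12d)$ is a lower bound on $r_0(X)$ that can be computed in polynomial time. The ARG found is within the stated factor of this bound.

\section{An unknown ancestral sequence}\label{sec:root}

In this section we prove the following theorem.

\begin{theorem}\label{t:root}
There is a polynomial-time algorithm that finds an ARG generating $X$ with $O(r\log^3r\log\log r)$ recombination vertices, where $r=r(X)$.
\end{theorem}

There are exponentially many possible root labels, so we cannot try them all. Instead we use a taxon in place of the root, and solve only the part of the problem that depends on links spanning all the sites. What remains falls into two independent halves.

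We begin with the usual cleaning step. If all taxa but at most one agree at a site, delete that site and identify taxa that become equal. Deleting sites never increases the optimum. Conversely, an ARG for the smaller instance extends to the original one at no cost: give every vertex the common value at the deleted site, and add one mutation vertex for the exceptional taxon if there is one. Call $X$ \emph{reduced} if this step does not apply.

Let $X$ be reduced, with at least one site. To \emph{recode at} a taxon $x$ is to complement sites so that $x$ becomes $\emptyset$. After recoding, two sites are incompatible exactly when all four pairs of values occur, so the blocks do not depend on $x$. Moreover, no site is clean in $[m]$. Otherwise there would be an inclusion-minimal cluster among those of the clean sites, all taxa in it would be equal, and the cleaning step would apply. So $N_{[m]}=[m]$, and $[m]$ is composite. Let $H'$ and $H''$ be its halves.

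Fix a recoding. Let $\Gamma^+$ be the digraph on the links that has an arc $(e,e')$, for $e\ne e'$, whenever a flip of $e$ lies in the head of $e'$. It contains $\Gamma$. For a set $F$ of links, let $K(F)$ be the set of links reachable in $\Gamma^+-F$ from the links on $[m]$ that are not in $F$. Call $F$ \emph{admissible} if $\Gamma[K(F)]$ is acyclic.

\begin{lemma}\label{l:admissible}
Let $r=r(X)$. In polynomial time one can find a taxon $x$ and a set $F$ that is admissible after recoding at $x$, with $|F|=O(r\log^2r\log\log r)$.
\end{lemma}
\begin{proof}
Take an optimal ARG and a topological order of it. Let $v_0$ be the first vertex whose label is a taxon, and recode at that taxon. Section~\ref{sec:bound} now applies. Since $N_{[m]}=[m]$, every anchor for $[m]$ is labelled by a taxon, and so every link on $[m]$ is late.

Let $F^*$ be the set of late links that are not genuine. Then $|F^*|\le12dr$, and $d\le\lceil\log(r+1)\rceil$. The flips of a genuine link are late, so all its out-neighbours in $\Gamma^+$ are late links. Hence $K(F^*)$ consists of genuine links, and $F^*$ is admissible by Lemma~\ref{l:genuine}.

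It remains to approximate a smallest admissible set for each choice of $x$, and to keep the best result. Minimize $\lambda=\sum_e y_e$ over $y\ge0$, subject to
\[
y(P)+y(C)\ge1
\]
for every cycle $C$ of $\Gamma$ and every path $P$ of $\Gamma^+$ from a link on $[m]$ to a vertex of $C$. The indicator vector of an admissible set is feasible. The constraints can be separated by shortest path computations, so the program can be solved in polynomial time.

Let $\delta(e)$ be the least value of $y(P)$ over the paths $P$ of $\Gamma^+$ from a link on $[m]$ to $e$, both ends included. For $\theta\in(0,1/2]$ put $F_1=\{e:\delta(e)-y_e<\theta\le\delta(e)\}$. For uniformly random $\theta$ the expected size of $F_1$ is at most $2\lambda$, and only polynomially many sets occur. Choose $\theta$ with $|F_1|\le2\lambda$.

By induction along paths, every $e\in K(F_1)$ has $\delta(e)<\theta\le1/2$. Hence $2y$ is a fractional FVS of $\Gamma[K(F_1)]$. Theorem~\ref{t:enss} gives an FVS $F_2$ of this digraph of size $O(\lambda\log\lambda\log\log\lambda)$. The set $F_1\cup F_2$ is admissible. For the taxon chosen at the start of the proof, $\lambda\le12dr$.
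\end{proof}

\begin{lemma}\label{l:combine}
Given an admissible set $F$, one can find in polynomial time a set $Y$ of sites with the following property. Suppose we are given ARGs that generate the restrictions of $X$ to $H'\setminus Y$ and to $H''\setminus Y$, with $R'$ and $R''$ recombination vertices. Then we can construct in polynomial time an ARG that generates $X$ with at most $R'+R''+|F|+1$ recombination vertices.
\end{lemma}
\begin{proof}
Apply the definitions of Section~\ref{sec:todfvs} to $K=K(F)$. Let $Y$ consist of the linked sites and all sites reachable from them under $\to$. We need three facts.

(a) \emph{If $a_j$ meets $Y$, then $j\in Y$.} This follows from the definition of $Y$.

(b) \emph{If the head $s$ of a link on $I$ meets $Y$, then the link is in $K\cup F$.} It suffices to find a linked site $i\in s$, for then the link is $e_i$ or an out-neighbour of $e_i$ in $\Gamma^+$. Let $j\in s\cap Y$, and suppose that $j$ is not linked. By Lemma~\ref{l:acyclic}, there is a linked site $i$ with $i\to j$. Since $j\in N_I$, we have $i\in I_j\subseteq I$. As $C_i\supseteq C_j$, Lemma~\ref{l:clean}(ii) gives $i\in s$.

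(c) \emph{For each $j\in Y$ there is a taxon $x$ with $a_j\setminus Y=(x\cap I_j)\setminus Y$.} If $j$ is linked, choose $x$ so that $x\cap N_{I_j}$ is the head of $e_j$. Otherwise choose any $x\in C_j$. Then $a_j\subseteq x$. A site $i\in(x\cap I_j)\setminus a_j$ is either a flip of $e_j$, or is clean in $I_j$ and satisfies $j\prec i$. In the first case $i$ is linked. In the second case $j\in c(I_j,i)\subseteq a_i$ by Lemmas~\ref{l:clean}(iii) and~\ref{l:served}(i). In both cases $i\in Y$.

Now identify the roots of the two given ARGs. The common root agrees with each old root on its own sites and is 0 on $Y$. Extend all other labels by the values of this root. Call the resulting ARG the \emph{base}.

Repeat the construction in the proof of Theorem~\ref{t:build} on top of the base, with the following changes. Create $\mu_j$ only for $j\in Y$, and use only these sites $j$ in the definition of a needed set and in case~2. Replace case~1 by the rule that, if $I\ne[m]$ and $u\cap Y=\emptyset$, then $v(I,u)$ is a vertex of the base that agrees with $u$ on $I$. Such a vertex exists, because (c) gives $u=(x\cap I)\setminus Y$ for some taxon $x$.

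Consider a pair $(I,u)$ that falls under case~3. If $u$ meets $Y$, then by (a) it is not served on $I$. By Lemma~\ref{l:served}(iii) and (b), it is the head of a link of $F$ on $I$. If $u$ misses $Y$, then $I=[m]$. Every site $j$ with $I_j=[m]$ is linked, so $u$ is empty or is not served. In the latter event it is the head of a link on $[m]$ outside $K$, and this link lies in $F$. Thus case~3 is well defined and occurs at most $|F|+1$ times.

The base precedes all new vertices. The keys show as before that the new vertices lie on no cycle, where the maximum over an empty set is 0. The same induction shows that $v([m],x)$ has label $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:root}]
Reduce $X$. If no site remains, a single vertex suffices. Otherwise apply Lemma~\ref{l:admissible}, recurse on the two restrictions in Lemma~\ref{l:combine}, and combine the results.

The greedy partition has the fewest possible blocks, so deleting sites does not increase their number. An instance with $q$ blocks therefore gives instances with at most $\lceil q/2\rceil$ blocks, and an instance with one block is reduced to no sites at all. Hence at most $\lceil\log(r+1)\rceil$ levels of the recursion create recombination vertices, and the running time is polynomial.

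The instances on one level have their sites in disjoint intervals of the original sequence. Restricting an optimal ARG to such an instance leaves only the recombination vertices that are active for its interval. So the optima on one level sum to at most $r$. An instance that still has a site after reduction has optimum at least~1. Each level therefore contributes $O(r\log^2r\log\log r)$ recombination vertices.
\end{proof}

\section{Multiple crossovers}\label{sec:multi}

In a \emph{multiple-crossover} ARG, a recombination vertex may take each site from either of its parents. The order of the sites is then irrelevant, and the loss of a logarithm in Theorem~\ref{t:bound} can be avoided.

\begin{theorem}\label{t:multi}
A polynomial-time $c$-approximation for DFVS gives a polynomial-time $37c$-approximation for the multiple-crossover version of \MR. That version also has a polynomial-time $O(\log r\log\log r)$-approximation, where $r$ is its optimum.
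\end{theorem}
\begin{proof}
Use only the interval $I=[m]$, and let $\Gamma_1$ be the subgraph of $\Gamma$ induced by the links on $I$. It suffices to generate all cores. Indeed, the sets $c(I,j)$ can then be added by mutations in the order $\prec$, and every taxon is a stub. If $r=0$, all sites are clean and we are done, so assume $r\ge1$.

Take an optimal multiple-crossover ARG, let $v_0$ be its root, and declare all its recombination vertices active. The proofs of Lemmas~\ref{l:skeleton} and~\ref{l:steps} apply unchanged. By (S1) and (S2), the genuine links induce an acyclic subgraph of $\Gamma_1$. So $\tau(\Gamma_1)\le12r$.

Let $F$ be an FVS of $\Gamma_1$. The links outside $F$, directed from tail to head, form a forest on the cores with $|F|+1$ roots. Their sets of flips are disjoint. Every core is the first member of a step, except possibly for $\emptyset$ and the last core on each side. At most $5r+1$ steps are not links. The forest therefore has at most $(5r+2)+(5r+1)+|F|\le13r+|F|$ leaves.

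If a flip of a tree $T$ of the forest lies in the root of a tree $T'$, then it lies in the tail of every link of $T'$. Since $\Gamma_1-F$ is acyclic, the trees can be ordered so that $T$ precedes $T'$ whenever this happens.

Starting from the root, mutate all sites of $N_I$ that are not flips of the forest, one after another. Call the last vertex the \emph{reservoir}. Now process the trees in order. The root core of the current tree is contained in the reservoir. If it is not $\emptyset$, create it by one recombination of the reservoir with the root of the ARG. Grow the tree by mutations. Then, for each of its leaves, use one recombination to replace the reservoir by its union with that leaf.

This generates all cores with at most $2|F|+13r$ recombination vertices. If $|F|\le c\,\tau(\Gamma_1)$, that number is at most $(24c+13)r\le37cr$. The second statement follows from Theorem~\ref{t:enss}.
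\end{proof}

\section{A reduction from DFVS to \MR}\label{sec:hard}

The reduction below uses long chains, as does that of \cite{cyclekiller}. It covers all versions of the problem at once.

\beg{theorem}\label{t:hard}
Consider the problem of minimizing the number of recombination vertices, with single or multiple crossovers, and with the root label prescribed or free. A polynomial-time $c$-approximation for any of these four versions gives a polynomial-time $13c$-approximation for DFVS.
\end{theorem}
\begin{proof}
By the usual preprocessing, we may assume that the digraph $D$ is nonempty, has no loops, and has an arc leaving every vertex. Let $\ell$ be its number of arcs, and let $\tau=\tau(D)\ge1$. Let $D_2$ be the union of two disjoint copies of $D$.

For each vertex $v$ of $D_2$ we create an interval $H_v$ of sites. It consists of a private site $v$ and, for each arc $(v,w)$, a subinterval $H_{vw}$ with sites $(v,w,1),\dots,(v,w,\ell)$. Let $y_v$ be the union of the sets $H_{uv}$ over the arcs $(u,v)$. The taxa of $v$ are
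\[
x_{v,t}=y_v\cup\{v\}\cup\{(v,w,k):(v,w)\text{ is an arc and }k\le t\},\qquad 0\le t\le\ell .
\]

Let $F$ be an FVS of $D_2$ of size $2\tau$. We build an ARG with root label $\emptyset$ and single crossovers. Two recombinations suffice to copy an interval from one sequence into another. For $v\in F$, generate the sets $x_{v,t}\cap H_v$ by a path of mutations from the root. Treat the remaining vertices $v$ in a topological order of $D_2-F$. For each of them, assemble $y_v$ by copying the intervals $H_{uv}$, and then obtain its taxa by mutations. Finally, for $v\in F$, assemble $y_v$ and obtain each of its taxa by copying the interval $H_v$. This uses at most $4\ell+4(\ell+1)\tau\le12\ell\tau$ recombinations.

Conversely, take any ARG that generates the taxa and has $R$ recombination vertices, allowing multiple crossovers and any root label. Choose a vertex for each taxon. Deleting the incoming arcs of all recombination vertices leaves $R+1$ trees. Call $v$ \emph{broken} if its $\ell+1$ taxa lie in distinct trees. The private site of $v$ mutates in only one tree, so at least $\ell$ of these trees contain no taxon of another vertex. Hence at most $(R+1)/\ell$ vertices are broken.

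For each unbroken $v$, choose $t<t'$ such that $x_{v,t}$ and $x_{v,t'}$ lie in the same tree, and let $z_v$ be their lowest common ancestor in that tree. For an arc $(v,w)$, put $j_{vw}=(v,w,t')$. This site mutates strictly below $z_v$. For any other unbroken vertex $u$, the site is constant on the taxa of $u$, and so it has the same value at $z_u$. That value is 1 if $u=w$ and 0 otherwise. If it differs from the value at the root, then $z_v$ is a proper ancestor of $z_u$ in the ARG.

It follows that every cycle of unbroken vertices has an arc $(v,w)$ for which the root has a 1 at $j_{vw}$. Then $z_v$ is a proper ancestor of $z_u$ for every unbroken $u$ in the other copy of $D$. This cannot happen in both copies. So in one copy the broken vertices form an FVS. If $R\le12c\ell\tau$, its size is at most $12c\tau+1\le13c\tau$.
\end{proof}

It is NP-hard to approximate DFVS within any fixed constant factor, even in unweighted digraphs \cite{OpenAI}. This gives our last result, which is the only one that depends on \cite{OpenAI}.

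\begin{corollary}
Unless P${}={}$NP, none of the four versions in Theorem~\ref{t:hard} has a polynomial-time constant factor approximation.
\end{corollary}

\end{document}
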